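\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Qf}{\mathcal Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\hn}{\operatorname{Hnil}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\eps}{\varepsilon}

\title{A short proof that homology nilpotency is not additive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Homology nilpotency is subadditive on products, and Parent has shown
that it is not additive: there is a simply connected, rationally
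elliptic, closed $53$-manifold $M$ with $\cat_0(M)=10$ and
$\hn(M\times S^2)=\hn(M)=11$. We give a short proof of this theorem.
The acyclic ideal that bounds $\hn(M\times S^2)$ is defined by a single
formula. An auxiliary grading and Poincaré duality reduce its acyclicity
to the existence of a few primitives, which are checked by divisibility
tests against four words. A change of degrees gives the same phenomenon
for every even-dimensional sphere.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Multiplying by a sphere is the classical test of an invariant of
Lusternik--Schnirelmann type. Ganea asked whether this operation always
raises the category of a finite complex by one \cite{Ganea}, and Iwase
found complexes for which it does not \cite{Iwase}. Rational category
$\cat_0$, normalized to vanish on a point, passes the test. By the work
of Jessup \cite{Jessup} and Hess \cite{Hess},
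\begin{equation}\label{eq:ganea}
 \cat_0(X\times S^k)=\cat_0(X)+1\qquad(k\geq2)
\end{equation}
for every simply connected space $X$ of finite type. Félix, Halperin,
and Lemaire later proved additivity on all products of such spaces
\cite{FHL}.

Homology nilpotency is an upper bound for $\cat_0$ due to
Carrasquel-Vera \cite[Definition~20]{Carrasquel}. Let $(\Lambda V,D)$
be the minimal model of $X$, and let $\m=\Lambda^{\geq1}V$. Then
\[
 \hn(X)=\hn(\Lambda V)=\inf\{n:\m^{n+1}
 \text{ lies in an acyclic differential ideal of }\Lambda V\}.
\]
Tensor products of quotients show that
$\hn(X\times Y)\leq\hn(X)+\hn(Y)$. Parent recently proved that this
inequality can be strict when $Y=S^2$.

\begin{theorem}[{\cite[Theorem~1.1]{Parent}}]\label{thm:main}
Some oriented, simply connected, closed smooth $53$-manifold $M$ is
rationally elliptic, has $\dim_\Q(\pi_*(M)\otimes\Q)=7$, has vanishing
rational Pontryagin classes, and satisfies
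\[
 \cat_0(M)=10,\qquad
 \hn(M)=\hn(M\times S^2)=\cat_0(M\times S^2)=11.
\]
Hence $\hn(M\times S^2)=11<12=\hn(M)+\hn(S^2)$.
\end{theorem}

The difficult assertion is $\hn(M\times S^2)\leq11$. The proof in
\cite{Parent}, the only earlier one we know, constructs the dual of the
required quotient. It establishes a recognition theorem by five lemmas
on contraction modules and a comparison of exact sequences. It then
verifies the hypotheses by contracting five corrected elements against
the sixteen coefficients of an orientation. The proof below needs
neither the recognition theorem nor these coefficients, and it uses no
result of \cite{Parent}.

\subsection{The mechanism of the proof}
The minimal model $\A$ of $M\times S^2$ has even generators $x,z,u$ and
odd generators $a,b_0,b_1,b_2,b_3,v$. We take an orientation $\eps$ that
vanishes on $\m^{12}$, let $O$ be the radical of the pairing
$(s,s')\mapsto\eps(ss')$, and put
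\begin{equation}\label{eq:J}
 J=\{s\in O: s\in L\text{ and }Ds\in L\},\qquad
 L=\m^{12}+(b_0,b_1,b_2,b_3,v).
\end{equation}
This is a differential ideal containing $\m^{12}$. The algebra $\A$ has
a second grading, called the level, which starts at $-1$. Poincaré
duality alone shows that $J$ has no cohomology in positive levels. In
levels $0$ and $-1$ it is enough to find primitives in $O$ for long
monomials in $x,z,u$, modulo $a$ or after multiplication by $a$. Since
$\eps$ differs from an evident orientation by the coboundary of a form
supported on four words, these primitives are recognized by asking what
divides those words.

Much of the material is Parent's: the model, its finite quotient, the
use of $x^{11}$ for the lower bound, the orientation, the idea of
seeking primitives modulo $a$ in $O$, and the shape of the correction
terms in those primitives. The ideal $O$, and the device of adjusting a
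primitive by a cycle, come from Lambrechts and Stanley
\cite[Sections~3 and~4]{LS}. The new points are the following.
\begin{enumerate}
\item The ideal \eqref{eq:J} is shown to be acyclic directly, by one
duality lemma.
\item The monomial $x^9$ already has a primitive in $O$. This replaces
three of the five elements of \cite[Proposition~8.2]{Parent}. The other
two are needed only after multiplication by $a$, which removes most of
their terms.
\item The lower bound for $\hn(M)$ requires one boundary identity, and
$\cat_0(M)$ requires no separate upper bound.
\end{enumerate}

Section~\ref{sec:prelim} contains the quoted results and two lemmas.
Section~\ref{sec:factor} treats $M$. Section~\ref{sec:product}
constructs the orientation of the product and the primitives, and
Section~\ref{sec:ideal} completes the proof. Section~\ref{sec:even}
extends the theorem to the other even spheres.

\section{Acyclic ideals and duality}\label{sec:prelim}
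The ground field is $\Q$, and cdga means commutative differential graded
algebra. Ideals are graded by degree. A \emph{word} is a nonzero monomial
in the generators of a free algebra, and its \emph{length} is its number
of letters. Divisibility of words is understood up to sign.

Besides \eqref{eq:ganea}, we quote three standard results on a simply
connected space $X$ of finite rational type with minimal model
$(\Lambda V,D)$.
\begin{enumerate}
\item[(A)] If $\m^n$ contains a nonexact cycle, then $\cat_0(X)\geq n$.
If $\m^{n+1}$ lies in an acyclic differential ideal, then
$\cat_0(X)\leq n$; thus $\cat_0(X)\leq\hn(X)$
(Félix--Halperin \cite{FH}; see also \cite[\S29]{FHT}).
\item[(B)] If $V$ and $H(\Lambda V)$ are finite-dimensional, that is, if
$X$ is rationally elliptic, then $H(\Lambda V)$ satisfies Poincaré
duality (Halperin \cite{Halperin}).
\item[(C)] If $H(\Lambda V)$ satisfies Poincaré duality in a dimension
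$d\geq5$ not divisible by $4$, then $(\Lambda V,D)$ is the minimal model
of a simply connected, closed smooth $d$-manifold with vanishing rational
Pontryagin classes (Sullivan \cite[Theorem~13.2]{Sullivan}; see also
Barge \cite{Barge}).
\end{enumerate}

The first lemma is the usual elimination of an odd generator, in the
form given in \cite[Lemma~2.2]{Parent}.

\begin{lemma}\label{lem:regular}
Let $B$ be a cdga equal to $B'\otimes\Lambda(y)$ as a graded algebra,
with $y$ odd. If $f=Dy$ lies in $B'$ and is not a zero divisor there,
then the differential ideal $(y,f)$ is acyclic.
\end{lemma}
\begin{proof}
The ideal is $yB'+fB'$, and $fr=D(yr)+yDr$. So each of its cycles is
homologous within the ideal to a cycle $yr$ with $r\in B'$. The
component of $D(yr)$ in $B'$ is $fr$, whence $r=0$.
\end{proof}

Now let $B$ be a cdga whose cohomology satisfies Poincaré duality in
dimension $d$. Suppose that the algebra $B$ has a second grading
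$B=\bigoplus_{j\in\mathbb Z}B_j$, the \emph{level}, which is compatible
with the degree and is lowered by one by $D$. An \emph{orientation of
level $\ell$} is a linear form $\eps$ on $B$ that is concentrated in
degree $d$ and level $\ell$, vanishes on boundaries, and is nonzero on
some cycle. Its \emph{orphans} \cite[Definition~3.1]{LS} are the
elements of
\[
 O=\{s\in B:\eps(sB)=0\}.
\]
By the Leibniz rule $O$ is a differential ideal. It is graded by both
degree and level.

\begin{lemma}\label{lem:duality}
Let $\eps$ be an orientation of level $\ell$, and suppose that $B_i=0$
for $i<\ell-2$. Then every cycle $s\in O\cap B_j$ with $j\geq1$ is the
boundary of an element of $O\cap B_{j+1}$.
\end{lemma}
\begin{proof}
We may assume that $s$ is homogeneous in degree. It pairs trivially
with every cycle, so duality gives $s=Dy$ with $y\in B_{j+1}$
homogeneous. The form $w\mapsto\eps(yw)$ vanishes on boundaries, because
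$\eps(yDw)=\pm\eps(sw)=0$. It is concentrated in level
$\ell-j-1\leq\ell-2$, where every element is a cycle. Hence it is a
linear form on the cohomology in that level. By duality it equals
$w\mapsto\eps(y'w)$ for some cycle $y'\in B_{j+1}$. Then $y-y'$ is an
orphan with boundary $s$.
\end{proof}

\section{The elliptic factor}\label{sec:factor}
Let $\N=\Lambda(x,z,a,b_0,b_1,b_2,b_3)$, with $|x|=2$, $|z|=6$, $|a|=3$,
and $|b_i|=11+2i$. Put $f_i=x^{6-2i}z^i$ and
\[
 Dx=Da=0,\qquad Dz=ax^2,\qquad Db_i=f_i+iab_{i-1}\qquad(b_{-1}=0).
\]
For $s$ not involving $a$ we have
\begin{equation}\label{eq:split}
 Ds=\partial s+a\theta s,\qquad D(as)=-a\partial s,
\end{equation}
where $\partial$ and $\theta$ are the derivations given by
\[
 \partial x=\partial z=0,\quad\partial b_i=f_i,\qquad
 \theta x=0,\quad\theta z=x^2,\quad\theta b_i=ib_{i-1}.
\]
They commute, since $\theta f_i=if_{i-1}$. Thus $D^2=0$, and $\N$ is a
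simply connected minimal Sullivan algebra. The elements
$\sigma_i=x^2b_{i+1}-zb_i$, for $0\leq i\leq2$, satisfy
$\partial\sigma_i=0$ and $\theta\sigma_i=i\sigma_{i-1}$.

\subsection{A finite quotient and smooth realization}
\begin{proposition}\label{prop:quotient}
The ideal $(b_0,x^6,b_3,z^3+3ab_2)$ of $\N$ is acyclic. The quotient
$\Qf$ vanishes in degree $52$ and above degree $53$, and the word
$t=ax^5z^2b_1b_2$ is a basis of $\Qf^{53}$. The only word of length at
least $11$ that is nonzero in $\Qf$ is $x^5z^5b_1$, which equals $3t$
there.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:regular} to $b_3$, whose differential is monic in
$z$. The resulting quotient is free over $\Q[x]$, so the lemma applies
again to $b_0$. The words dividing $t$ form a basis of $\Qf$. As every
letter has degree at least two, the statements on degrees follow.
In $\Qf$ we have $z^3=-3ab_2$, so $az^3=b_2z^3=z^6=0$ and
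$x^5z^5b_1=3t$. Hence a nonzero word divides either $t$, of length
$10$, or $x^5z^5b_1$, of length $11$.
\end{proof}

In particular, a cycle of $\N$ whose image in $\Qf$ is a nonzero
multiple of $t$ is not exact. By \eqref{eq:split}, one such cycle is
\begin{equation}\label{eq:omega}
 \omega=ax^5\sigma_1\sigma_2=t-ax^7zb_1b_3+ax^9b_2b_3.
\end{equation}
Note that $\omega\in\m^{10}$ and $\omega\equiv t\pmod{\m^{11}}$.

By (B), $H(\N)$ satisfies Poincaré duality in dimension $53$. By (C),
$\N$ is the minimal model of a simply connected, closed smooth
$53$-manifold $M$ with vanishing rational Pontryagin classes. Being
simply connected, $M$ can be oriented. It is rationally elliptic, and
the seven generators of $\N$ give $\dim_\Q(\pi_*(M)\otimes\Q)=7$.
Finally, (A) and \eqref{eq:omega} give
\begin{equation}\label{eq:cat-lower}
 \cat_0(M)\geq10.
\end{equation}

\subsection{The homology nilpotency of the factor}
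\begin{proposition}\label{prop:factor}
One has $\hn(M)=11$.
\end{proposition}
\begin{proof}
The acyclic ideal of Proposition~\ref{prop:quotient} contains $\m^{12}$.
Suppose that an acyclic differential ideal $I$ contains $\m^{11}$. Then
$x^{11}=D\pi$ for some $\pi\in I$ of degree $21$.

The words of degree $21$ are the products of $a$ with monomials in
$x,z$, which are cycles, and
\[
 x^5b_0;\qquad x^4b_1,\ x^2zb_0;\qquad x^3b_2,\ xzb_1;\qquad
 x^2b_3,\ zb_2.
\]
The map $\partial$ sends these four groups to $x^{11}$, $x^8z$,
$x^5z^2$, and $x^2z^3$. Therefore
\[
 \pi\equiv x^5b_0+\lambda_0x^2\sigma_0+\lambda_1x\sigma_1
      +\lambda_2\sigma_2\pmod a,\qquad\lambda_i\in\Q.
\]
The part of $D\pi$ divisible by $a$ is
$a(\lambda_1x\sigma_0+2\lambda_2\sigma_1)$, so $\lambda_1=\lambda_2=0$.
Thus
\[
 a\pi=ax^5b_0+\lambda_0ax^2\sigma_0\in I.
\]

Multiply on the right by $xz\sigma_2$. The first term gives
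$ax^6zb_0\sigma_2\in\m^{11}$, so $\lambda_0ax^3z\sigma_0\sigma_2\in I$.
This element is a cycle of $I$, hence exact, and its image in $\Qf$ is
$-\lambda_0t$. So $\lambda_0=0$ and $ax^5b_0\in I$. Now
\[
 D(x^5z^2b_1b_3)=3t+ax^5z^2b_0b_3
      +\bigl(2ax^7zb_1b_3+x^9z^3b_3-x^5z^5b_1\bigr).
\]
The second term is a multiple of $ax^5b_0$, and the bracket lies in
$\m^{11}$. Hence the cycle $3\omega-D(x^5z^2b_1b_3)$ belongs to $I$.
This makes $\omega$ exact, a contradiction.
\end{proof}

\section{The product and its orientation}\label{sec:product}
The minimal model of $M\times S^2$ is $\A=\N\otimes\Lambda(u,v)$, where
$|u|=2$, $|v|=3$, $Du=0$, and $Dv=u^2$. From now on $\m$ is the
augmentation ideal of $\A$. Let $\K\subset\A$ be the subalgebra
generated by all letters except $a$. Formula \eqref{eq:split} holds for
$s\in\K$, with $\partial v=u^2$ and $\partial u=\theta u=\theta v=0$.

Give level $0$ to $x,z,u$, level $1$ to $b_0,\dots,b_3,v$, and level
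$-1$ to $a$. Both $D$ and $\partial$ lower the level by one. We have
$\K_0=\Q[x,z,u]$ and $\A_j=\K_j\oplus a\K_{j+1}$, so the lowest level is
$0$ in $\K$ and $-1$ in $\A$.

By Proposition~\ref{prop:quotient} and Lemma~\ref{lem:regular}, the ideal
\[
 I_0=(b_0,x^6,b_3,z^3+3ab_2,v,u^2)
\]
is acyclic, with quotient $\Qf\otimes\Q[u]/(u^2)$. This quotient
vanishes in degree $54$, and its top degree $55$ is spanned by
$x^5z^5ub_1=3tu$. Let $\eps_0:\A\to\Q$ be the form of degree $55$ that
vanishes on $I_0$ and takes the value $1$ on $x^5z^5ub_1$. It has level
$1$ and vanishes on boundaries. It also vanishes on every other word of
length at least $12$.

\subsection{Four words}
The words
\[
 w_1=ax^5z^5ub_0,\qquad w_2=ax^2z^5u^3b_1,\qquad
 w_3=ax^7z^4b_2,\qquad w_4=x^7z^7
\]
have degree $56$ and level $0$. Let $\tau$ be the linear form with
values $1,1,1,-3$ on them and $0$ on all other words, and put
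\[
 \eps=\eps_0-\tau\circ D,\qquad\qquad\psi(s)=\eps(as)\quad(s\in\K).
\]
In the notation of \cite[Section~5]{Parent}, $3\eps$ is the functional
$\eps_{-3,-3}$.

\begin{lemma}\label{lem:orientation}
The form $\eps$ is an orientation of level $1$ of $(\A,D)$, and $\psi$
is an orientation of level $2$ of $(\K,\partial)$. Moreover,
$\eps(\m^{12})=0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:regular}, $(\K,\partial)$ is quasi-isomorphic to its
quotient by $(b_0,x^6,b_3,z^3,v,u^2)$, whose top degree is $52$. The
form $\eps$ vanishes on boundaries, and so does $\psi$, by
\eqref{eq:split}. They are nonzero on cycles of degrees $55$ and $52$,
since
\[
 \psi(x^5u\sigma_1\sigma_2)=\eps(\omega u)=\eps_0(\omega u)=\tfrac13.
\]
So (B) gives Poincaré duality in these dimensions, and the first
assertion follows.

Let $w$ be a word of length at least $12$. In $Dw$, the substitutions
$b_i\mapsto ab_{i-1}$ and $v\mapsto u^2$ add one to the length, the
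substitutions $z\mapsto ax^2$ and $b_3\mapsto z^3$ add two, and the
others add more. The lengths of $w_1,\dots,w_4$ are $13,12,13,14$.
Hence $w_2$ does not occur in $Dw$, the word $w_1$ occurs only for
$w=x^5z^5ub_1$, and $w_3,w_4$ occur only for $w=x^7z^4b_3$. In these
two cases $\tau(Dw)$ is $1$ and $3-3=0$, respectively. So
$\tau(Dw)=\eps_0(w)$ in every case.
\end{proof}

\subsection{Primitives among the orphans}
Let $O\subset\A$ be the ideal of orphans of $\eps$.

\begin{proposition}\label{prop:primitives}
Let $p$ be a monomial in $x,z,u$ of length at least $11$.
\begin{enumerate}
\item[(a)] Unless $p$ is $x^7z^4$ or $x^5z^5u$, there is
$\rho\in O\cap\A_1$ with $D\rho\equiv p\pmod a$.
\item[(b)] In all cases there is $\kappa\in\K_1$ with
$\partial\kappa=p$ and $a\kappa\in O$.
\end{enumerate}
\end{proposition}
\begin{proof}
Call $y\in\A$ \emph{invisible} if $\tau(y\A)=0$. The invisible elements
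form an ideal. It contains every word that divides none of
$w_1,\dots,w_4$, in particular $v$, $b_3$, $x^6u$, and $x^9$. For
homogeneous $\rho\in I_0$ and any $s\in\A$,
\begin{equation}\label{eq:test}
 \eps(\rho s)=-\tau\bigl(D(\rho s)\bigr)
    =-\tau\bigl((D\rho)s\bigr)\pm\tau(\rho Ds).
\end{equation}
So an element $\rho\in I_0$ is an orphan as soon as $\rho$ and $D\rho$
are invisible.

(a) A monomial of length at least $11$ is divisible by $u^2$, $z^3$,
$x^8z^2u$, or $x^9$. In each case we give an element
$\rho\in I_0\cap\A_1$ and apply this test.

\emph{Case $p=qu^2$.} Take $\rho=qv$, which is invisible. Modulo $v$ we
have $D\rho\equiv p$. Only $w_2$ is divisible by $u^2$, and its factor
$x^2z^5u^3$ has length $10$. So $p$ is invisible.

\emph{Case $p=qz^3$.} Take $\rho=qb_3$, which is invisible. Modulo $b_3$
we have $D\rho\equiv p+3aqb_2$. The monomial $p$ can divide only $w_4$,
because the two exceptions are exactly the monomials of length at least
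$11$ that divide $w_1$, $w_2$, or $w_3$. The word $aqb_2$ can divide
only $w_3$. Both divisions occur precisely when $q$ divides $x^7z^4$,
and they have the same cofactor $x^7z^4/q$. Since
$\tau(w_4+3w_3)=0$, the element $D\rho$ is invisible.

\emph{Case $p=qx^8z^2u$.} Take $\rho=qx^6ub_2$. Both $\rho$ and $D\rho$
are multiples of $x^6u$.

\emph{Case $p=qx^9$.} Take $\rho=q\rho_0$, where
\[
 \rho_0=x^3b_0-D(vb_1).
\]
It suffices to show that $\rho_0\in O$. Its boundary $x^9$ is invisible,
and $\rho_0\equiv x^3b_0-u^2b_1$ modulo $v$. The word $x^3b_0$ divides
only $w_1$, and $u^2b_1$ divides only $w_2$. The cofactor is $ax^2z^5u$
in both cases, and $\tau(w_1-w_2)=0$. So $\rho_0$ is invisible.

(b) When (a) applies, let $\kappa$ be the component of $\rho$ in $\K_1$.
Then $\partial\kappa=p$ and $a\kappa=a\rho\in O$. For the two
exceptions, put $\kappa=(p/z^3)b_3+\partial\eta$, with $\eta$ as in the
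following table.
\[
\begin{array}{c|c|c|c|c}
 p&\eta&\kappa'=\kappa\bmod(v,b_3)&ap\text{ divides only}
      &a\kappa'\text{ divides only}\\ \hline
 x^7z^4&z^3uvb_1&z^3u^3b_1&w_3=ap\,b_2&w_2=a\kappa'f_2\\
 x^5z^5u&xzb_3b_2&xz^4b_2&w_1=ap\,b_0&w_3=a\kappa'f_0
\end{array}
\]
Then $\partial\kappa=p$, and $a\kappa=a(p/z^3)b_3-D(a\eta)$ lies in
$I_0$. Because $a^2=0$ and $\eps$ has level $1$, we need only pair
$a\kappa$ with $s\in\K_1$. By \eqref{eq:split} and \eqref{eq:test},
\[
 \eps(a\kappa s)=\tau\bigl(a\partial(\kappa s)\bigr)
    =\tau(aps)-\tau(a\kappa'\partial s).
\]
Let $i=2$ in the first row and $i=0$ in the second. The table shows
that $\tau(aps)$ is the coefficient of the word $b_i$ in $s$, and that
$\tau(a\kappa'\partial s)$ is the coefficient of $f_i$ in $\partial s$.
These coefficients agree, since none of $f_0,f_1,f_2,f_3,u^2$ divides
another. Hence $a\kappa\in O$.
\end{proof}

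\section{The acyclic ideal}\label{sec:ideal}
\begin{theorem}\label{thm:acyclic}
The set $J$ in \eqref{eq:J} is an acyclic differential ideal of $\A$
containing $\m^{12}$.
\end{theorem}
\begin{proof}
Since $O$ is a differential ideal and $L$ is an ideal, the Leibniz rule
shows that $J$ is a differential ideal. It is graded by degree and
level. It contains $\m^{12}$, which is a differential ideal inside both
$L$ and $\ker\eps$.

Let $s\in J$ be a cycle of level $j$. A primitive of $s$ in $O\cap L$
belongs to $J$. As $L$ contains $a\K_1$ and every $\A_i$ with $i\geq1$,
it suffices to find a primitive in $O$ that has positive level or lies
in $a\K_1$.

If $j\geq1$, Lemma~\ref{lem:duality} for $(\A,\eps)$ provides one.

If $j=0$, the condition $s\in L$ says that $s$ is congruent modulo $a$
to a combination of monomials in $x,z,u$ of length at least $12$. By
Proposition~\ref{prop:primitives}(a) there is $\rho\in O\cap\A_1$ such
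that $s-D\rho=a\xi$ with $\xi\in\K_1$. The element $a\xi$ is a cycle in
$O$, so $\xi$ is a $\partial$-cycle and an orphan of $\psi$.
Lemma~\ref{lem:duality} for $(\K,\psi)$ gives an orphan $\eta\in\K_2$
of $\psi$ with $\partial\eta=\xi$. Then $a\eta\in O$ and
$s=D(\rho-a\eta)$.

If $j=-1$, the condition $s\in L$ says that $s$ is a combination of
words $ap$, with $p$ a monomial in $x,z,u$ of length at least $11$.
Proposition~\ref{prop:primitives}(b) gives $ap=D(-a\kappa)$ with
$a\kappa\in O\cap a\K_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the manifold $M$ of Section~\ref{sec:factor}. By
\eqref{eq:cat-lower}, \eqref{eq:ganea}, (A), and
Theorem~\ref{thm:acyclic},
\[
 11\leq\cat_0(M)+1=\cat_0(M\times S^2)\leq\hn(M\times S^2)\leq11.
\]
So equality holds throughout, and Proposition~\ref{prop:factor} gives
$\hn(M)=11$. Lastly, $\hn(S^2)=1$: the ideal $(v,u^2)$ of
$\Lambda(u,v)$ is acyclic and contains all words of length two, while
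the cycle $u$ is not exact.
\end{proof}

\section{Other even spheres}\label{sec:even}
Parent asks which spheres can leave the homology nilpotency of an
elliptic space unchanged \cite[Section~10]{Parent}. The level grading
shows that every even sphere can.

\begin{corollary}
For each $k\geq1$ there is a simply connected, rationally elliptic,
closed smooth manifold $M_k$ of dimension $54k-1$ with
$\hn(M_k\times S^{2k})=\hn(M_k)=11$.
\end{corollary}
\begin{proof}
Let $k\geq2$. Give a word of degree $d$ and level $j$ the new degree
$k(d+j)-j$. Since $d+j$ is always even, parities are unchanged, and $D$
still has degree one. Then $\Lambda(u,v)$ is the model of $S^{2k}$, and
the top word $t$ of $\Qf$ has degree $54k-1$. By (B) and (C), the
regraded algebra $\N$ is the model of a manifold $M_k$ as stated.

The ideal $J$ and the ideal of Proposition~\ref{prop:quotient} are
graded by degree and level, so they remain graded and acyclic. The
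nonexact cycle $\omega$ gives $\cat_0(M_k\times S^{2k})\geq11$ as
before. In Proposition~\ref{prop:factor}, degrees served only to list
the words of $\pi$. These now have degree $22k-1$, so their level is
congruent to $1$ modulo $2k$. Levels in $\N$ lie between $-1$ and $4$,
which forces level $1$ and old degree $21$. That proof therefore
applies unchanged.
\end{proof}

The correction $D(vb_1)$ in the primitive of $x^9$ depends on the
relation $Dv=u^2$. An odd sphere has no such relation, and the argument
does not decide whether $\hn(X\times S^{2k+1})=\hn(X)$ can occur for an
elliptic space $X$.

\end{document}
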